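\documentclass[onecolumn,english,prl]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Persistent nonclassical pair correlations in a higher-order Bose gas soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pair correlations of a quenched second-order Bose gas soliton are obtained analytically at large particle number $N$, with a proof that they are the limit of the exact many-body dynamics. Simulations had indicated a small Cauchy-Schwarz violation, confined to the first breathing peak and fading with $N$. We prove that a violation occurs at every peak and remains nonzero as $N\to\infty$. In the wings of the soliton, at any positive time, the violation grows as the fourth power of the distance and reaches at least order $\sqrt N$. The coincidence correlations there approach the maximal Bell violation.
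\end{abstract}
\maketitle

Attractive interactions can hold a one-dimensional wave packet together against dispersion, forming a bright soliton. If the attraction is suddenly made four times stronger, the soliton becomes a second-order soliton, or breather, which contracts and expands periodically \cite{SY}. Such breathers have been made in Bose-Einstein condensates \cite{DiCarli,Luo}. Their two constituent solitons have no binding energy, so quantum noise eventually separates them.

Ng, Opanchuk, Reid and Drummond \cite{Ng} simulated this quench for $N=10^3$--$10^5$ atoms and found strong nonlocal pair correlations well before the decay. They saw a small violation of the Cauchy-Schwarz inequality (CSI), which witnesses particle entanglement \cite{ReidWalls,Kheruntsyan,Wasak}. It was resolved only at the first breathing peak and decreased with $N$, which suggested that large breathers have classical correlations.

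In this Letter we solve the same problem at large $N$ and prove three results. First, the CSI is violated at every peak, by a margin that does not vanish as $N\to\infty$. Second, at every positive time the violation in the wings is unbounded as $N\to\infty$. Third, the pairs in the wings have asymptotically maximal Bell correlations. The possibility of a Bell test was raised in Ref.~\cite{Ng}.

Breather decay has been studied with phase-space simulations \cite{Opanchuk} and, for small $N$, with the Bethe ansatz \cite{Yurovsky}. Linearized soliton theory \cite{HausLai} has given the squeezing of higher-order solitons \cite{Lee} and the variances of their positions, velocities, masses and phases \cite{Marchukov,Ruhl}. These variances do not decide the CSI, whose violation turns out to come from the continuum. We include the continuum through the squared eigenfunctions of Kaup \cite{Kaup}. Rigorous mean-field expansions are known for regular potentials \cite{Hepp,BPPS}, and norm approximations for attractive potentials of shrinking range \cite{Nam}. We need pointwise control for a contact potential, which is proved in the Appendix.

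In the dimensionless units of Ref.~\cite{Ng}, the Hamiltonian on the infinite line is
\begin{equation}
\hat h=\int dz\left[\partial_z\hat\psi^\dagger\partial_z\hat\psi+C\hat\psi^{\dagger2}\hat\psi^2\right],\qquad C=-8/N\equiv-\epsilon^2 .
\end{equation}
The initial state is coherent, with real amplitude and density $N\sech^2(z)/2$. The mean field is $q/\epsilon$, where $iq_\tau+q_{zz}+2|q|^2q=0$ and $q(z,0)=2\sech z$. The solution is \cite{SY}
\begin{equation}
q=P/\Delta,\qquad P=4e^{i\tau}(\cosh3z+3e^{8i\tau}\cosh z),\qquad \Delta=\cosh4z+4\cosh2z+3\cos8\tau .
\end{equation}
The breathing peaks occur at $\tau_m=(2m+1)\pi/8$, $m=0,1,\dots$. At these times, and no others, $q$ has zeros. They lie at $\pm z_*$, where
\[
z_*=\tfrac12\ln(2+\sqrt3)=0.658479,\qquad \eta\equiv\sqrt3z_*-1=0.140519 .
\]

We displace the field, $\hat\psi=q/\epsilon+\hat b$, and call the exact state in the displaced frame $\Omega(\tau)$. Keeping only quadratic terms in the Hamiltonian gives a Gaussian state $\Omega_0(\tau)$, generated from the vacuum by
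\begin{equation}
i\partial_\tau\hat b=-\partial_z^2\hat b-4|q|^2\hat b-2q^2\hat b^\dagger .\label{lin}
\end{equation}
The Appendix shows that, on any bounded time interval and uniformly in the positions,
\begin{equation}
\|\hat b(z_1)\cdots\hat b(z_l)[\Omega(\tau)-\Omega_0(\tau)]\|\le cN^{-1/2},\qquad l=0,1,2.\label{err}
\end{equation}
The vectors $\hat b(z_1)\cdots\hat b(z_l)\Omega_0(\tau)$ are bounded and continuous in all arguments. Equation (\ref{err}) controls the exact pair correlation, because
\begin{equation}
G^{(2)}(z_1,z_2)=\langle\hat\psi^\dagger(z_1)\hat\psi^\dagger(z_2)\hat\psi(z_2)\hat\psi(z_1)\rangle
=\|[q(z_1)/\epsilon+\hat b(z_1)][q(z_2)/\epsilon+\hat b(z_2)]\Omega\|^2 .\label{G}
\end{equation}

To solve Eq.~(\ref{lin}), let
\begin{equation}
A=k^2+5+\frac{2ik\Delta_z-\Delta_{zz}-i\Delta_\tau}{2\Delta},\qquad
B=\frac{ikP^*-P_z^*}{\Delta},\qquad D=(k^2+1)(k^2+9).
\end{equation}
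These obey the Zakharov-Shabat equations $A_z=qB$ and $B_z+ikB=-q^*A$. Their squares
$(U_k,V_k)=e^{ikz-ik^2\tau}(A^2,-B^2)$ solve the linear equations for $(\hat b,\hat b^\dagger)$ \cite{Kaup}.

We use $w$ for the position at $\tau=0$, and write $S=\sech w$, $T=\tanh w$, $s=S^2$. The initial modes $X_k=U_k+V_k$ and $Y_k=U_k-V_k$ equal $\mathcal Xe^{ikw}$ and $\mathcal Ye^{ikw}$, where
\begin{align}
\mathcal X&=\partial^4-8T\partial^3+(22-32s)\partial^2+(72s-24)T\partial+9-72s+72s^2,\nonumber\\
\mathcal Y&=\partial^4-8T\partial^3+(22-24s)\partial^2-24T^3\partial+9 .\label{XY}
\end{align}
They satisfy $Y_k'=ikX_k$ and the closure relation
\begin{equation}
\int_{\mathcal C}\frac{dk}{2\pi D^2}X_k(z)Y_{-k}(w)=\delta(z-w),\label{clos}
\end{equation}
where $\mathcal C$ is the real axis deformed to pass above $3i$. To check Eq.~(\ref{clos}), close the contour upwards for $z>w$ and downwards for $z<w$. At $k=i\sigma$ with $\sigma=1,3$, the odd part of $Y_k$ vanishes, and
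\begin{equation}
Y_i=32S-24S^3,\qquad Y_{3i}=72S^3 .\label{bound}
\end{equation}
The $\sigma$-derivatives of the even part are $24S-24S^3$ and $72S+24S^3$. With these values the four residues cancel.

It follows that $\hat b(z,\tau)=\int dw\,[u(z,w)\hat b(w,0)+v(z,w)\hat b^\dagger(w,0)]$, with $\tilde V_k=(V_{-k^*})^*$ and
\begin{align}
u&=\int_{\mathcal C}\frac{dk}{2\pi D^2}\left[U_k(z,\tau)U_{-k}(w,0)-\tilde V_k(z,\tau)V_{-k}(w,0)\right],\nonumber\\
v&=\int_{\mathcal C}\frac{dk}{2\pi D^2}\left[\tilde V_k(z,\tau)U_{-k}(w,0)-U_k(z,\tau)V_{-k}(w,0)\right].\label{uv}
\end{align}

We now calculate the correlations. At fixed points where $q\neq0$ the mean field dominates, and $g^{(2)}=G^{(2)}/[\langle\hat n(z_1)\rangle\langle\hat n(z_2)\rangle]$ tends to one. Near a zero, however, $q\simeq e^{i\tau_m}(2\sqrt2\,\delta z-4\sqrt6\,i\,\delta\tau)$. We therefore place two detectors at $\pm z$, with
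\begin{equation}
z=z_*+\frac{r_1}{2\sqrt N},\qquad \tau=\tau_m-\frac{r_2}{4\sqrt{3N}} .\label{win}
\end{equation}
The mean field at both tends to $e^{i\tau_m}(r_1+ir_2)/2$. Define quadratures by $\hat b=e^{i\tau}(\hat X+i\hat Y)/2$, and for any function let $F_\pm=[F(z_*)\pm F(-z_*)]/2$. Let $\Sigma_\pm$ be the normally ordered covariance matrix of $\hat{\mathbf R}_\pm=(\hat X_\pm,\hat Y_\pm)$ in $\Omega_0(\tau_m)$, and let $\Sigma=\Sigma_++\Sigma_-$.

Parity makes $\hat{\mathbf R}_+$ and $\hat{\mathbf R}_-$ independent. The density difference between the detectors is $(\mathbf r+\hat{\mathbf R}_+)\cdot\hat{\mathbf R}_-$. Equations (\ref{err}) and (\ref{G}) and Wick's theorem then give, as $N\to\infty$,
\begin{align}
4\langle\hat n(z)\rangle&\to|\mathbf r|^2+\tr\Sigma,\nonumber\\
16\,G^{(2)}(z,z)&\to(|\mathbf r|^2+\tr\Sigma)^2+4\,\mathbf r\cdot\Sigma\mathbf r+2\tr\Sigma^2,\label{lim}\\
2[G^{(2)}(z,z)-G^{(2)}(z,-z)]&\to\mathbf r\cdot\Sigma_-\mathbf r+\tr(\Sigma_+\Sigma_-).\nonumber
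\end{align}
Thus the correlation peaks have a limiting height and a width proportional to $N^{-1/2}$. This accounts for the stable heights and shrinking widths in Ref.~\cite{Ng}. The limiting separation is $2z_*\simeq1.32$, whereas about $1.12$ is quoted there. We have not analyzed this difference.

It remains to find $\Sigma_\pm$. At a peak, with $\theta=(k^2+1)\tau_m$ and initial quadratures $\hat X_0,\hat Y_0$, Eq.~(\ref{uv}) becomes
\begin{align}
\hat X(z)&=\int_{\mathcal C}\frac{dk}{2\pi D^2}X^p_k(z)\int dw\,[\sin\theta\,X_{-k}\hat Y_0+\cos\theta\,Y_{-k}\hat X_0],\nonumber\\
\hat Y(z)&=\int_{\mathcal C}\frac{dk}{2\pi D^2}Y^p_k(z)\int dw\,[\cos\theta\,X_{-k}\hat Y_0-\sin\theta\,Y_{-k}\hat X_0].\label{quad}
\end{align}
The peak modes are $X^p_k=e^{ikz}(A^2-e^{2i\tau_m}B^2)$ and $Y^p_k=e^{ikz}(A^2+e^{2i\tau_m}B^2)$. At $\pm z_*$ one has $A=k^2\pm2\sqrt3\,ik-1$ and $e^{2i\tau_m}B^2=8$.

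We split each contour integral into a real-axis part and a pole part. The pole part is the sum of the residues in $\sigma=-ik$ at $\sigma=1,3$, with the factor $1/2\pi$ omitted. At these points $|\partial_\sigma D|=16\sigma$, $\sin\theta=0$, and $\cos\theta=1,-1$ respectively. Also,
\begin{gather*}
X^p_+=Y^p_-=0,\qquad X^p_-=16\sinh\sigma z_*,\qquad Y^p_+=8\sqrt6\,\sigma,\\
\partial_\sigma X^p_+=8\sqrt6-16z_*\sinh\sigma z_*,\qquad \partial_\sigma Y^p_-=-8\sqrt2\,\eta\sigma .
\end{gather*}
Only products of equal parity in $z$ and $w$ contribute, and their poles are simple. Using Eq.~(\ref{bound}), the pole parts are the integrals over $w$ of
\begin{equation}
\begin{aligned}
\hat X_+&:\ \sqrt2[(\sqrt3-z_*)S-(\sqrt3-2z_*)S^3]\hat X_0,&\qquad
\hat Y_+&:\ 2\sqrt6\,\tau_m(S-3S^3)\hat X_0,\\
\hat X_-&:\ -2\sqrt2\,\tau_m(S-2S^3)'\hat Y_0,&
\hat Y_-&:\ -\sqrt2\,\eta(S-S^3)'\hat Y_0 .
\end{aligned}\label{poles}
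\end{equation}
Phase diffusion appears in $\hat Y_+$ and position diffusion in $\hat X_-$. Neither enters $\hat Y_-$, which is why the violation can recur.

Each real-axis part has the form $\int dw\,[(\mathcal X\chi_R)\hat Y_0+(\mathcal Y\chi_I)\hat X_0]$, where
\begin{equation}
\chi=\chi_R+i\chi_I=\int\frac{dk}{2\pi D^2}Z_ke^{-ikw-i\theta}
\end{equation}
is a freely dispersing wave. Here $Z=Y^p_\pm$ for $\hat Y_\pm$ and $Z=iX^p_\pm$ for $\hat X_\pm$. The vacuum variance of $\int(f_1\hat Y_0+f_2\hat X_0)dw$ is $\|f_1\|^2+\|f_2\|^2$. For real $\chi$, integration by parts in Eq.~(\ref{XY}) gives $\|\mathcal X\chi\|^2=\|D(i\partial)\chi\|^2+Q_X[\chi]$, and likewise for $\mathcal Y$, with
\begin{align}
Q_X[\chi]&=8\int dw\,s\left[\chi'''^2+(5+11s)\chi''^2+3(1-6s)^2\chi'^2+(-9+45s-576s^2+648s^3)\chi^2\right],\nonumber\\
Q_Y[\chi]&=8\int dw\,s\left[-\chi'''^2-(5+3s)\chi''^2-3(1+2s)^2\chi'^2+(9+27s)\chi^2\right].\label{Q}
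\end{align}
A normally ordered variance is therefore the sum of four terms: the variance of the pole part, a cross term, $Q=Q_X[\chi_R]+Q_Y[\chi_I]$, and a constant $W$.

The constant is $\|D(i\partial)\chi\|^2$ minus the shot noise. To define it, we smear the detectors and let their width tend to zero. The limit can be taken directly, since the kernel $\int dk\,[Y^p_k(z)Y^p_{-k}(z')/D^2-e^{ik(z-z')}]$ is continuous: the coefficient of its $1/k$ tail vanishes at $z=z'$. The same holds for $X^p$. Elementary integration verifies that
\begin{equation}
\begin{aligned}
X^p_+/D&=\cos kz_*+\int_0^{z_*}\mu_+\cos kw\,dw,&\qquad \mu_+&=\sqrt2(\cosh w-\tfrac53\cosh3w),\\
Y^p_-/(iD)&=\sin kz_*+\int_0^{z_*}\mu_-\sin kw\,dw,& \mu_-&=\sqrt6(\sinh w-\sinh3w).
\end{aligned}\label{mu}
\end{equation}
The leading trigonometric terms give the shot noise, so Parseval's identity yields $W=\frac12[\mu_\pm(z_*)+\int_0^{z_*}\mu_\pm^2dw]$. This is $(17z_*-7\sqrt3)/9$ for $\hat X_+$ and $-\sqrt3\eta$ for $\hat Y_-$.

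The wave $\chi$ and its first three derivatives are square integrable, and disperse locally as $\tau_m\to\infty$. Hence $Q$ and the cross terms are negligible at late peaks. Equation (\ref{poles}) then gives, to leading order in each entry,
\begin{equation}
\Sigma_+\simeq\begin{pmatrix}2.498&-9.508\,\tau_m\\-9.508\,\tau_m&\frac{432}{5}\tau_m^2\end{pmatrix},\qquad
\Sigma_-\simeq\begin{pmatrix}\frac{496}{21}\tau_m^2&\frac{424}{105}\eta\tau_m\\[2pt]\frac{424}{105}\eta\tau_m&\frac{92}{105}\eta^2-\sqrt3\eta\end{pmatrix}.\label{late}
\end{equation}
In particular, the large-$N$ value of $g^{(2)}(z_*,-z_*)$ at late peaks tends to $1+2(155^2+567^2)/722^2\simeq2.33$.

We turn to the nonclassical character of these correlations. For mirror-image detectors, the CSI states that
\[
C_{CSI}\equiv G^{(2)}(z,-z)/G^{(2)}(z,z)\le1 .
\]
In the window (\ref{win}), Eq.~(\ref{lim}) gives
\begin{equation}
\lim_{N\to\infty}C_{CSI}=1-\frac{8\,[\mathbf r\cdot\Sigma_-\mathbf r+\tr(\Sigma_+\Sigma_-)]}{(|\mathbf r|^2+\tr\Sigma)^2+4\,\mathbf r\cdot\Sigma\mathbf r+2\tr\Sigma^2}.\label{csi}
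\end{equation}
The small mean field acts as a local oscillator, as in the antibunching of displaced squeezed light \cite{Lemonde}. We will prove that
\begin{equation}
\langle:\!\hat Y_-^2\!:\rangle<-\tfrac1{20}\qquad\text{at every peak }m\ge0.\label{key}
\end{equation}
Taking $r_1=0$ and $r_2^2>20|\tr(\Sigma_+\Sigma_-)|$ in Eq.~(\ref{csi}) then gives our first result. \emph{For every $m\ge0$ there is a $\delta_m>0$, independent of $N$, such that for all sufficiently large $N$ the exact state has $C_{CSI}\ge1+\delta_m$ at $z=z_*$, at a time within $O(N^{-1/2})$ of $\tau_m$.}

To prove Eq.~(\ref{key}) we bound the transient terms in the exact expression
\begin{equation}
\langle:\!\hat Y_-^2\!:\rangle=\tfrac{92}{105}\eta^2-\sqrt3\eta-2\sqrt2\,\eta\int(S-S^3)'\mathcal X\chi_R\,dw+Q .\label{var}
\end{equation}
The first two terms add up to less than $-0.226$. Let $E_\tau(x)=e^{ix^2/4\tau}/\sqrt{4\pi i\tau}$ be the free propagator. Then $\chi=-e^{-i\tau_m}E_{\tau_m}*f/(16\sqrt2)$, where by Eq.~(\ref{mu}) $f$ is the odd, decaying, twice continuously differentiable solution of
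\[
D(i\partial)f=-8\sqrt2\,[\delta(w-z_*)-\delta(w+z_*)+\mu_-(w)\,1_{|w|<z_*}].
\]
Explicitly,
\begin{equation}
f=\begin{cases}\sqrt3\,w(\cosh w+\frac13\cosh3w)-\eta(\sinh w+\frac13\sinh3w)-\frac{\sqrt3}{2}(\sinh3w-\sinh w),&0\le w\le z_*,\\[2pt]
\eta(e^{-w}+\frac13e^{-3w}),&w\ge z_*.\end{cases}
\end{equation}
For odd $n$, $f^{(n)}(0)=3^{n-2}[\sqrt3(n-\frac92)-3\eta]+\sqrt3(n+\frac12)-\eta$, which is positive for $n\ge5$. On $[0,z_*]$ we thus have
\[
f=0.296312\,w-0.522873\,w^3+0.17822\,w^5+0.19100\,w^7+\cdots,
\]
with all further coefficients positive. We bound the series from below by truncation, and from above by matching the $w^5$ term at $z_*$:
\begin{align*}
f&\le0.2964\,w-0.5228\,w^3+0.27\,w^5<0.092,\\
f'&\ge0.296-1.569\,w^2+0.89\,w^4+1.33\,w^6>-0.11,\\
f''&\ge-3.138\,w+3.56\,w^3+8\,w^5>-1 .
\end{align*}

The function $f''$ is convex on $[0,z_*]$, vanishes at $0$ and is positive for $w\ge z_*$. It therefore changes sign once on $w>0$, so that $f'$ has one minimum and $f$ one maximum there. Let $L_j=\int|f^{(j)}|dw$ and $M_j=\int w^2|f^{(j)}|dw$, taken over the whole line. Then
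\begin{equation}
L_1=4\max f<0.37,\qquad L_2=2f'(0)-4\min f'<1.04,\qquad M_1<0.62,\qquad M_2<0.78 .
\end{equation}
For the $M_j$ we used $|f'|<0.297$ and $|f''|<1$ on $[0,z_*]$, and integrated the exponential tails exactly.

Put $\gamma=1/(2048\pi\tau_m)$. Since $|E_\tau|=(4\pi\tau)^{-1/2}$, $|E_\tau'|=|xE_\tau|/2\tau$, and $\chi$ is odd,
\begin{equation}
|\chi|^2\le\gamma L_1^2w^2,\qquad|\chi'|^2\le\gamma L_1^2,\qquad
|\chi^{(j+1)}|^2\le\frac{\gamma L_j(L_jw^2+M_j)}{4\tau_m^2}\quad(j=1,2).\label{disp}
\end{equation}
The last bound uses $(\int|w-x||f^{(j)}(x)|dx)^2\le L_j\int(w-x)^2|f^{(j)}(x)|dx$.

In Eq.~(\ref{Q}) we drop the negative terms of $Q_Y$, and bound both bracketed coefficients of $\chi^2$ by $9+99s$. The integrals of $s$, $s^2$, $s^3$, $w^2s$ and $w^2s^2$ are $2$, $4/3$, $16/15$, $\pi^2/6$ and $(\pi^2-6)/9$. Hence
\begin{equation}
Q\le8\gamma\left[130.6L_1^2+\frac{12.96L_1^2+24.67L_1M_1+1.645L_2^2+2L_2M_2}{4\tau_m^2}\right]<\frac{0.113}{2m+1}.
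\end{equation}
For the cross term, direct differentiation gives $\mathcal X^\dagger(S-S^3)'=8T(27S^7-11S^5)$. Therefore
\[
\left|\int(S-S^3)'\mathcal X\chi_R\,dw\right|=8\left|\int S^5(\tfrac{27}{7}s-\tfrac{11}{5})\chi_R'\,dw\right|\le\frac{33\pi}{5}\sqrt\gamma\,L_1 ,
\]
and the cross term is smaller than $0.061/\sqrt{2m+1}$ in magnitude. Equation (\ref{var}) is thus less than $-0.226+0.061+0.113=-0.052$ for every $m$. This proves Eq.~(\ref{key}).

The size of the violation at late peaks follows from Eqs.~(\ref{late}) and (\ref{csi}). A violation requires $r_1=O(1+|r_2|/\tau_m)$, so $r_1$ is negligible in the denominator. Optimizing the numerator over $r_1$ and setting $r_2^2=\xi\tau_m^2$ gives, for large $m$,
\begin{equation}
\max_{\mathbf r}\lim_{N\to\infty}C_{CSI}-1\simeq\frac{1}{\tau_m^2}\max_{\xi>0}\frac{8(0.2397\,\xi-28.67)}{\xi^2+565.6\,\xi+28150}\simeq\frac{1.3\times10^{-3}}{\tau_m^2},\label{size}
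\end{equation}
with the maximum at $\xi\simeq450$. An effect of this size is far below the $2\%$ sampling error quoted in Ref.~\cite{Ng}.

Much larger violations occur in the wings. The mean field decays exponentially there, while the contact interaction produces pairs with the usual $k^{-4}$ momentum tail \cite{OD}. Fix any $\tau>0$ and let $z\to\infty$ in Eq.~(\ref{uv}). Then $A\to(k+i)(k+3i)$ and $B^2\to0$, with coefficient errors $O(e^{-2z})$. These errors and the pole terms contribute $O(ze^{-z})$, uniformly in $w$ for $u$, and in both $L^1(dw)$ and $L^2(dw)$ for $v$.

What remains are Fresnel integrals of rational functions without real poles. They have complete stationary-phase expansions about $k_w=(z-w)/2\tau$, which begin
\begin{equation}
u=E_\tau(z-w)[1+O(k_w^{-1})],\qquad v=-E_\tau(z-w)\frac{4\sech^2w}{k_w^2}[1+O(k_w^{-1})].\label{sp}
\end{equation}
The factor $\sech^2w$ makes the region $|w|>z/2$ exponentially small in the integrals below. The left wing follows from $u(-z,w)=u(z,-w)$. With $k=z/2\tau$, the density $\rho=\int|v(z,w)|^2dw$ and the pair amplitude $\kappa(z,z')=\int u(z',w)v(z,w)dw$ are
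\begin{equation}
\rho\simeq\frac{16}{3\pi\tau k^4},\qquad
\kappa(z,-z)\simeq\frac{ie^{iz^2/2\tau}I(\tau)}{\pi\tau k^2},\qquad
I(\tau)=\int e^{iw^2/2\tau}\sech^2w\,dw .\label{wing}
\end{equation}
The integral $I$ never vanishes, because its imaginary part is the sine transform of the positive, strictly decreasing function $x^{-1/2}\sech^2\sqrt x$.

In $\kappa(z,z)$ the phase is instead $(z-w)^2/2\tau$, which has no stationary point in $|w|\le z/2$. Integrating each term of the expansion by parts shows that $\kappa(z,z)$ decays faster than any power of $z$. By Wick's theorem,
\[
\|\hat b(z)^2\Omega_0\|^2\simeq2\rho^2,\qquad \|\hat b(z)\hat b(-z)\Omega_0\|^2=|\kappa(z,-z)|^2+O(\rho^2).
\]
For $z\ge\ln N$ the mean field is $O(N^{-1/2})$. By Eqs.~(\ref{err}) and (\ref{G}), the exact $\sqrt{G^{(2)}}$ then differs from these norms by $O(N^{-1/2})$. This error is small compared with $\rho$ when $z\ll N^{1/8}$, which gives our second result. \emph{For every fixed $\tau>0$, as $N\to\infty$ with $\ln N\le z=o(N^{1/8})$, the exact state has}
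\begin{equation}
C_{CSI}=\frac{9}{512}|I(\tau)|^2\left(\frac{z}{2\tau}\right)^4[1+o(1)].\label{z4}
\end{equation}
At $z=N^{1/8}$ the same estimates give $G^{(2)}(z,z)=O(N^{-1})$, while $G^{(2)}(z,-z)$ is of order $N^{-1/2}$. The largest violation therefore grows at least as $\sqrt N$.

These pairs can be used in a Rarity-Tapster interferometer \cite{RT}, which has been proposed \cite{LewisSwan} and recently used \cite{Athreya} for Bell tests with atoms. Take $z_1$ in the range of Eq.~(\ref{z4}) and $z_2=z_1+\sqrt{z_1}$. Mix the fields separately on each side, to obtain the outputs
\[
[\hat\psi(z_1)\pm e^{i\alpha}\hat\psi(z_2)]/\sqrt2\qquad\text{and}\qquad[\hat\psi(-z_1)\pm e^{i\beta}\hat\psi(-z_2)]/\sqrt2 .
\]
The crossed amplitudes $\kappa(z_1,-z_2)$ and $\kappa(z_2,-z_1)$ contain an extra factor $e^{\pm i(z_2-z_1)w/2\tau}$ inside $I$. They are $o(k^{-2})$ by the Riemann-Lebesgue lemma. For output signs $a,a'=\pm1$, the coincidence densities are therefore
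\[
G_{aa'}=\tfrac14\left|\kappa(z_1,-z_1)+aa'e^{i(\alpha+\beta)}\kappa(z_2,-z_2)\right|^2+o(k^{-4}).
\]
The two amplitudes have asymptotically equal moduli, so
\begin{equation}
\frac{\sum aa'G_{aa'}}{\sum G_{aa'}}=\cos\left(\alpha+\beta+\frac{z_2^2-z_1^2}{2\tau}\right)+o(1).
\end{equation}
This is our third result. \emph{With the standard phase settings, the Clauser-Horne-Shimony-Holt parameter tends to $2\sqrt2$.} As with any test normalized to coincidences, interpreting this as a failure of local realism assumes fair sampling. The wings are dilute, so the count rate falls as the violation grows.

In conclusion, the pair correlations of a Bose gas breather remain nonclassical at arbitrarily large particle number. The antisymmetric phase quadrature at the two density zeros escapes both phase and position diffusion, and is squeezed at every peak. The resulting CSI violation lasts for a time of order $N^{-1/2}$, with a limiting size given by Eq.~(\ref{csi}). In the wings the violation is unbounded and is accompanied by Bell correlations. All these statements take $N\to\infty$ at fixed time. We have not determined how large $N$ must be at a given peak, and our results do not cover the later fragmentation.

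\medskip
\emph{Appendix: proof of Eq.~(\ref{err}).} The classical equation cancels the terms linear in $\hat b$. With a suitable choice of global phase, $i\dot\Omega=(H_2+\epsilon H_3+\epsilon^2H_4)\Omega$ and $\Omega(0)=|0\rangle$, where
\begin{gather*}
H_2=\int dz\,[\partial\hat b^\dagger\partial\hat b-4|q|^2\hat b^\dagger\hat b-q^2\hat b^{\dagger2}-q^{*2}\hat b^2],\\
H_3=-2\int dz\,[q\,\hat b^{\dagger2}\hat b+q^*\hat b^\dagger\hat b^2],\qquad H_4=-\int dz\,\hat b^{\dagger2}\hat b^2 .
\end{gather*}
We expand $\Omega$ to high order in $\epsilon$, as is done for regular potentials in Ref.~\cite{BPPS}. We then interpolate between the small norm error and a crude regularity bound. Time is restricted to a bounded interval, and $c$ denotes constants independent of $N\ge8$.

Let $\mathcal N=\int\hat b^\dagger\hat b\,dz$ and $K=1+\mathcal N+\int\partial\hat b^\dagger\partial\hat b\,dz$, and define $\|\Phi\|_{a,j}=\|K^{a/2}(\mathcal N+1)^j\Phi\|$. Let $\Gamma\Phi$ be the function $z\mapsto\hat b(z)^2\Phi$, with the $L^2(dz)$ norm. Sobolev inequalities in one and two particle coordinates give
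\begin{equation}
\|\Gamma\Phi\|^2\le c\|\Phi\|_{0,3/2}\|\Phi\|_{1,0},\qquad
\|\Gamma\Phi\|\le c\|\Phi\|_{3/4,1},\qquad
\|\hat b(z_1)\cdots\hat b(z_l)\Phi\|\le c\|\Phi\|_{17/16,1}\label{sob}
\end{equation}
for $l\le2$, and the last vector is continuous in the positions. Every term of $H_2-K$, $H_3$ and $H_4$ has the form $R$, $R\Gamma$, $\Gamma^\dagger R$ or $-\Gamma^\dagger\Gamma$. Here $R$ changes the particle number by at most one, and $R$ and $\dot R$ are bounded by $c(\mathcal N+1)$.

(1) \emph{Regularity in time gives regularity in space.} Suppose that $i\dot\Phi=K\Phi+F$, with
\[
\|\Phi\|_{0,j}+\|F\|_{-3/4,j}\le\Lambda,\qquad \|\Phi(\tau+\delta)-\Phi(\tau)\|_{0,j}\le\Lambda\delta^{5/8}\quad(0<\delta\le1).
\]
Let $\Pi$ project onto $\lambda\le K<2\lambda$, and let $\bar\Phi$ be the average of $\Phi$ over $[\tau,\tau+1/\lambda]$. Averaging the equation gives $\lambda\|\Pi\bar\Phi\|_{0,j}\le c\Lambda\lambda^{3/8}$, while $\|\Phi-\bar\Phi\|_{0,j}\le\Lambda\lambda^{-5/8}$. Summing over $\lambda=1,2,4,\dots$ yields $\|\Phi\|_{9/8,j}\le c\Lambda$.

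(2) \emph{The quadratic evolution.} The first inequality of (\ref{sob}), applied in each number sector, gives the form bounds
\[
\tfrac12K-c(\mathcal N+1)\le H_2\le cK,\qquad \pm\dot H_2\le cK,\qquad \pm i[H_2,\mathcal N]\le cK .
\]
By Theorem 8 of Ref.~\cite{LNS}, such a form generates a unitary evolution $\mathcal U(\tau)$ under which $\langle K\rangle$ grows at most exponentially. This evolution implements Eq.~(\ref{lin}). Both the Hilbert-Schmidt norm of $v$ and $\sup_z\|v(z,\cdot)\|$ are bounded in terms of $\langle K\rangle$ in $\Omega_0$. Thus $\mathcal U^\dagger\mathcal N\mathcal U$ is bounded by $c(\mathcal N+1)$ and changes the particle number by at most two. The same holds for the inverse evolution. It follows that $\mathcal U^{\pm1}$ are bounded in every norm $\|\cdot\|_{0,j}$, and that $\|\Gamma\Omega_0\|\le c$.

Write $\mathcal U^\dagger\hat b(z)\mathcal U=\hat a_z+\hat d_z^\dagger$, for the parts with kernels $u$ and $v$. Its square is
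\[
\hat a_z^2+2\hat d_z^\dagger\hat a_z+[\hat d_z^{\dagger2}+\kappa(z,z)].
\]
On a normalized $n$-particle state, the second term and the bracket have $L^2(dz)$ norm at most $c(n+1)$. This follows from the bounds on $\|v(z,\cdot)\|$ and $\|\Gamma\Omega_0\|$ respectively.

The first term is $\sqrt{n(n-1)}$ times the diagonal value of the wave function propagated by $u\otimes u$ in two coordinates. By Eq.~(\ref{lin}), this wave function solves the free Schr\"odinger equation with a source bounded in $L^2$. The one-dimensional Strichartz estimate $\|e^{i\tau\partial^2}\phi\|_{L^4_\tau L^\infty_x}\le c\|\phi\|_2$, applied in the relative coordinate, bounds its diagonal value in $L^4_\tau$. Summing over sectors gives, for every real $j$,
\[
\|(\mathcal N+1)^j\Gamma\mathcal U\Phi\|_{L^4_\tau}\le c\|\Phi\|_{0,j+1}.
\]

The Christ-Kiselev lemma \cite{CK} states that an integral operator bounded from $L^{p_1}_\tau$ to $L^{p_2}_\tau$, with $p_1<p_2$, stays bounded when restricted to retarded times. Together with duality, it shows that the solution of $i\dot\Phi=H_2\Phi+F_1+\Gamma^\dagger F_2$ obeys
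\begin{equation}
[\Phi]_j\equiv\sup_\tau\|\Phi\|_{0,j}+\|(\mathcal N+1)^j\Gamma\Phi\|_{L^4_\tau}
\le c\left(\|\Phi(0)\|+\|F_1\|_{L^1_\tau}+\|F_2\|_{L^{4/3}_\tau}\right),\label{str}
\end{equation}
where each norm on the right carries the weight $(\mathcal N+1)^{j+2}$.

(3) \emph{The expansion.} For $l\ge1$ define
\[
i\dot\Omega_l=H_2\Omega_l+H_3\Omega_{l-1}+H_4\Omega_{l-2},\qquad \Omega_l(0)=0,\qquad \Omega_{-1}=0 .
\]
By Eq.~(\ref{str}) and induction, all $[\Omega_l]_j$ are finite. The vector $\Omega_0-|0\rangle$ has the source $H_2|0\rangle=\Gamma^\dagger F_2$, with $F_2$ bounded in time. Its norms $[\,\cdot\,]_j$ on the interval $[0,\delta]$ are therefore $O(\delta^{3/4})$. Since $H_3|0\rangle=H_4|0\rangle=0$, the same holds for every $\Omega_l$ with $l\ge1$.

The increments $\Omega_l(\tau+\delta)-\Omega_l(\tau)$ solve the same triangular system, with initial data $O(\delta^{3/4})$ and additional sources $O(\delta)$. Their norms $[\,\cdot\,]_j$ are thus $O(\delta^{3/4})$. As $3/4>1/4$, Sobolev embedding in time makes $(\mathcal N+1)^j\Gamma\Omega_l$ bounded in $\tau$. Step (1) now applies, and $\|\Omega_l\|_{9/8,j}\le c$ for each $l$ and $j$. Interpolation also shows that $\Omega_0$ is continuous in $\|\cdot\|_{17/16,1}$, which gives the continuity stated after Eq.~(\ref{err}).

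(4) \emph{A crude bound on the exact state.} Let $\Psi_n$ be the normalized $n$-particle component of the undisplaced state, and let $\Lambda_n$ denote constants polynomial in $n$. By Eq.~(\ref{sob}) there is a shift $h_n=\hat h+\Lambda_n$ with $K/2\le h_n\le\Lambda_nK$, and $\|h_n\Psi_n(0)\|_{-3/4,0}\le\Lambda_n$. Operator monotonicity gives $h_n^{-3/4}\le2K^{-3/4}$, so that $\|h_n^{5/8}\Psi_n(0)\|\le\Lambda_n$. Hence $\|\Psi_n(\tau+\delta)-\Psi_n(\tau)\|\le\Lambda_n\delta^{5/8}$.

Energy conservation bounds $\|(\hat h-K)\Psi_n(\tau)\|_{-3/4,0}$ by $\Lambda_n$. Step (1) then gives $\|\Psi_n(\tau)\|_{9/8,0}\le\Lambda_n$. Summing with Poisson weights costs a power of $N$. So does the displacement by $q/\epsilon$, as follows from the commutation relations for $a=0,2$ and by interpolation between them. Consequently $\|\Omega\|_{9/8,j}\le cN^{p(j)}$ for some exponents $p(j)$.

(5) \emph{The remainder.} Let $\Xi=\Omega-\sum_{l\le J}\epsilon^l\Omega_l$ and $p=p(2)$. By step (3), the truncated sum solves the exact equation up to an error $O(\epsilon^{J+1})$ in $\|\cdot\|_{-1,0}$. The Hamiltonian is symmetric, so
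\[
\frac{d}{d\tau}\|\Xi\|^2\le c\,\epsilon^{J+1}\|\Xi\|_{1,0}\le c\,\epsilon^{J+1}N^p .
\]
The exponent $p$ does not depend on $J$. For a sufficiently large fixed $J$, H\"older's inequality therefore gives
\[
\|\Xi\|_{17/16,1}\le\|\Xi\|^{1/18}\|\Xi\|_{9/8,2}^{17/18}\le c\,\epsilon .
\]
With step (3), this shows that $\|\Omega-\Omega_0\|_{17/16,1}\le c\,\epsilon$. The last inequality of (\ref{sob}) now gives Eq.~(\ref{err}).

\begin{thebibliography}{99}
\bibitem{SY} J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. \textbf{55}, 284 (1974).
\bibitem{DiCarli} A. Di Carli \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 123602 (2019).
\bibitem{Luo} D. Luo \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 183902 (2020).
\bibitem{Ng} K. L. Ng, B. Opanchuk, M. D. Reid, and P. D. Drummond, arXiv:1811.06612; Phys. Rev. Lett. \textbf{122}, 203604 (2019). The findings quoted here are those of the 2018 preprint.
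\bibitem{ReidWalls} M. D. Reid and D. F. Walls, Phys. Rev. A \textbf{34}, 1260 (1986).
\bibitem{Kheruntsyan} K. V. Kheruntsyan \emph{et al.}, Phys. Rev. Lett. \textbf{108}, 260401 (2012).
\bibitem{Wasak} T. Wasak, P. Sza\'nkowski, P. Zi\'n, M. Trippenbach, and J. Chwede\'nczuk, Phys. Rev. A \textbf{90}, 033616 (2014).
\bibitem{Opanchuk} B. Opanchuk and P. D. Drummond, Phys. Rev. A \textbf{96}, 053628 (2017).
\bibitem{Yurovsky} V. A. Yurovsky, B. A. Malomed, R. G. Hulet, and M. Olshanii, Phys. Rev. Lett. \textbf{119}, 220401 (2017).
\bibitem{HausLai} H. A. Haus and Y. Lai, J. Opt. Soc. Am. B \textbf{7}, 386 (1990).
\bibitem{Lee} R.-K. Lee, Y. Lai, and Y. S. Kivshar, arXiv:quant-ph/0412191.
\bibitem{Marchukov} O. V. Marchukov \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 050405 (2020).
\bibitem{Ruhl} J. Ruhl, V. Dunjko, and M. Olshanii, arXiv:2506.21709.
\bibitem{Kaup} D. J. Kaup, J. Math. Anal. Appl. \textbf{54}, 849 (1976).
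\bibitem{Hepp} K. Hepp, Commun. Math. Phys. \textbf{35}, 265 (1974).
\bibitem{BPPS} L. Bo{\ss}mann, S. Petrat, P. Pickl, and A. Soffer, arXiv:1912.11004.
\bibitem{Nam} P. T. Nam and M. Napi\'orkowski, arXiv:1710.09684.
\bibitem{Lemonde} M.-A. Lemonde, N. Didier, and A. A. Clerk, Phys. Rev. A \textbf{90}, 063824 (2014).
\bibitem{OD} M. Olshanii and V. Dunjko, Phys. Rev. Lett. \textbf{91}, 090401 (2003).
\bibitem{RT} J. G. Rarity and P. R. Tapster, Phys. Rev. Lett. \textbf{64}, 2495 (1990).
\bibitem{LewisSwan} R. J. Lewis-Swan and K. V. Kheruntsyan, Phys. Rev. A \textbf{91}, 052114 (2015).
\bibitem{Athreya} Y. S. Athreya, S. Kannan, X. T. Yan, K. V. Kheruntsyan, A. G. Truscott, and S. S. Hodgman, arXiv:2609.02009.
\bibitem{LNS} M. Lewin, P. T. Nam, and B. Schlein, Am. J. Math. \textbf{137}, 1613 (2015); arXiv:1307.0665.
\bibitem{CK} M. Christ and A. Kiselev, J. Funct. Anal. \textbf{179}, 409 (2001).
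\end{thebibliography}

\end{document}
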